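\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs, parskip, fullpage}
\newcommand\CC{{\mathscr C}}
\newcommand\CY{{\mathscr Y}}
\newcommand\OY{\overline{\mathscr Y}}
\newcommand\CK{{\mathscr K}}
\newcommand\CG{{\mathscr G}}
\newcommand\CS{{\mathscr S}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBH{{\mathbb H}}
\newcommand\Br{\operatorname{Br}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\begin{document}

\title{On the hyperbolicity problem for curve graphs of complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible complex reflection group of rank at least $3$. The proper irreducible parabolic subgroups of its braid group are the vertices of a graph $\CC(W)$, which for a symmetric group is the curve graph of a punctured disc. This graph is conjectured to be Gromov hyperbolic.

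We prove the conjecture for the monomial groups $G(r,r,\ell)$, and so for the Artin groups of type $D_\ell$. This is the last infinite family. Only exceptional groups are left, six of which are real.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{braid group} of a finite complex reflection group $W\subset \operatorname{GL}(V)$ is $B=\pi_1(X/W)$, where $X$ is the complement of the mirrors. Let $W_p$ be the stabilizer of a point $p\in V$, and $U$ a small $W_p$-stable ball around $p$. A path from the base point to $U\cap X$ gives an embedding of $\pi_1((U\cap X)/W_p)$ in $B$ \cite{BMR}. The subgroups $P$ which arise in this way are called \emph{parabolic}. We say that $P$ is \emph{proper} if $W_p\ne W$, and \emph{irreducible} if $W_p$ is a nontrivial irreducible reflection group. The center of an irreducible $P$ is infinite cyclic; let $z_P$ be a generator.

The \emph{curve graph} $\CC(W)$ has the proper irreducible parabolic subgroups as vertices, and $P\neq Q$ are joined when $z_P$ and $z_Q$ commute. The group $B$ acts on it by conjugation. An element $g$ is \emph{loxodromic} if the distance from a vertex to its image by $g^n$ grows linearly with $n$. We prove the following.

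\begin{theorem}\label{thm:main}
For $r\ge2$ and $\ell\ge3$, the graph $\CC(G(r,r,\ell))$ is connected and Gromov hyperbolic. Some element of $B$ is loxodromic, so that the diameter is infinite.
\end{theorem}

When $W$ is real, $B$ is an Artin group of spherical type, and its parabolic subgroups are the conjugates of those generated by subsets of the standard generators. In this case the graph was introduced by Cumplido, Gebhardt, Gonz\'alez-Meneses and Wiest \cite{CGGW}. The general definition is due to Gonz\'alez-Meneses and Marin \cite{GM}. Both papers show that $P$ and $Q$ are adjacent exactly when they are nested, or commute and meet trivially. These papers, together with \cite{CW}, put forward the following.

\begin{conjecture}
For $W$ irreducible of rank at least $3$, the graph $\CC(W)$ is Gromov hyperbolic.
\end{conjecture}

For a symmetric group, $\CC(W)$ is the curve graph of a punctured disc, and the conjecture is a theorem of Masur and Minsky \cite{MM}. Calvez and Cisneros de la Cruz \cite{CC} proved it in type $B_\ell$, and proved its analogue in the affine types $\widetilde A$ and $\widetilde C$. In each of these cases the vertices are curves on a surface. The same holds for $G(de,e,\ell)$ with $d\ge2$, as we recall in \S\ref{sec:other}. For all irreducible Artin groups of spherical type and rank at least $3$, the diameter is known to be infinite, see \cite{CW}.

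The groups $G(r,r,\ell)$, which include $D_\ell=G(2,2,\ell)$, behave differently. Their vertices are curves taken modulo the $r^{\rm th}$ powers of certain Dehn twists. As $r$ may be $2$, the small cancellation methods available for large powers of twists do not apply. To our knowledge, Theorem~\ref{thm:main} is new for every $(r,\ell)\ne(2,3)$.

We use the fibration by curves with which Amend, Deligne and R\"ohrle \cite{ADR} prove the $K(\pi,1)$ property for restrictions of monomial arrangements. For the reflection arrangements themselves it goes back to Brieskorn \cite{Bri} and Nakamura \cite{Nak}; for its group theory in type $D_\ell$ see \cite{All, CP}. It turns the quotient by twists into a family of trees, in the way that Kent, Leininger and Schleimer \cite{KLS} describe the curve complex of a surface with a marked point. The ladders we use in such a family are those of Mitra \cite{Mit}, see also \cite{LMS}, and the passage from ladders to triangles follows Mj and Sardar \cite{MS}. The new point is that enough ladders lift isomorphically from the quotient to the graph of curves.

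By Theorem~\ref{thm:main}, the results above and the Shephard--Todd classification, the conjecture holds except possibly for the groups $G_{23},\dots,G_{37}$. For Artin groups of spherical type this leaves $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$. Our method says nothing about these.

\section{Method of proof}

Edges of graphs have length one, and $\delta$-hyperbolic means that geodesic triangles are $\delta$-slim. An isometrically embedded subgraph of a $\delta$-hyperbolic graph is $\delta$-hyperbolic and uniformly quasiconvex. Hence \cite[Prop.~2.6]{KR} gives the

\begin{lemma}\label{lem:cone}
Let $E_j$ be isometrically embedded subgraphs of a $\delta$-hyperbolic graph $E$. For each $j$, add to $E$ a vertex joined to all vertices of $E_j$. The resulting graph is hyperbolic, with a constant depending only on $\delta$.
\end{lemma}

From now on $W=G(r,r,\ell)$. Since $G(2,2,3)$ is the symmetric group $S_4$, we may assume that $(r,\ell)\ne(2,3)$. The space $X$ consists of the $y\in\BBC^\ell$ for which the $y_i^r$ are distinct. It is stable under $\widehat W=G(r,1,\ell)$, and the orbifold fundamental group $\widehat B$ of $X/\widehat W$ contains $B$ as a normal subgroup of index $r$.

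The map $y\mapsto\{y_1^r,\dots,y_\ell^r\}$ identifies $X/\widehat W$ with the space of $\ell$-element subsets of $\BBC$. The subsets containing $0$ form the orbifold locus, which has order $r$. Let $A$ be the fundamental group of its complement. Then $\widehat B$ is the quotient of $A$ by the $r^{\rm th}$ powers of the meridians of this locus, and $B$ is the kernel of the total winding number around $0$, taken modulo $r$.

The fibration of \cite{ADR} is here
\begin{equation}\label{eq:f}
f\colon y\longmapsto (y_i^r-y_\ell^r)_{1\le i<\ell}.
\end{equation}
It retains the points $y_i^r$ up to translation, and forgets where the origin lies among them. We therefore think of these points as fixed, at $p_1,\dots,p_\ell$, and of the origin as a mobile point $z$ of
\[
\Sigma=\BBC\smallsetminus\{p_1,\dots,p_\ell\}.
\]
Modulo $\widehat W$, the fiber of $f$ is the orbifold $O$ given by $\BBC$ with a cone point of order $r$ at each $p_i$.

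In terms of groups, $A$ is the mapping class group of a large disc with the marked points $p_i$ and $z$, where $z$ is fixed. The free group $F=\pi_1(\Sigma,z)$ embeds in $A$ by pushing $z$, and the quotient is the ordinary braid group $\Br_\ell$. The meridians above are the loops in $F$ around the $p_i$. If $N\subset F$ is the normal subgroup generated by their $r^{\rm th}$ powers, then $\widehat B=A/N$, and we have an exact sequence
\begin{equation}\label{eq:seq}
1\longrightarrow\Gamma\longrightarrow\widehat B\longrightarrow\Br_\ell\longrightarrow1,
\qquad \Gamma=F/N=\pi_1^{\rm orb}(O).
\end{equation}

A \emph{curve} is an isotopy class of simple closed curves which are neither trivial nor peripheral. A curve $a$ of $\Sigma\smallsetminus\{z\}$ bounds a disc $D_a$ in $\BBC$, and we write $t_a\in A$ for its Dehn twist. Let $\CY$ be the graph of those curves $a$ for which $D_a$ contains at least two of the $p_i$, with an edge for each disjoint pair. The group $\widehat B$ acts on
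\[
\OY=\CY/N .
\]

\begin{theorem}\label{thm:2}
\textup{(a)} The graph $\OY$ is connected and hyperbolic.

\textup{(b)} If $a,b\in\CY$, and $t_a^r$ and $t_b^r$ commute in $\widehat B$, then the images of $a$ and $b$ in $\OY$ are at distance at most $5$.

\textup{(c)} Some element of $B$ is loxodromic on $\OY$.
\end{theorem}

Let us deduce Theorem~\ref{thm:main}. For $a\in\CY$, consider the image in $\widehat B$ of the mapping classes supported in $D_a$, and let $P_a$ be its intersection with $B$. It depends only on the class of $a$ modulo $N$. Suppose that $D_a$ contains $k$ of the $p_i$. Shrinking $D_a$ to a point shows that $P_a$ is a proper parabolic subgroup, with $W_p=S_k$ if $z\notin D_a$, and $W_p=G(r,r,k)$ if $z\in D_a$. The full turn around the corresponding flat is $t_a$ in the first case and $t_a^r$ in the second. It is central in $P_a$.

The group $P_a$ is irreducible unless $r=k=2$ and $z\in D_a$. In that case it is abelian, and we call $a$ \emph{exceptional}. For every other $a$, the element $t_a^r$ is a power of $z_{P_a}$. Stabilizers in $W$ are products of symmetric groups and of at most one group $G(r,r,k)$. As $A$ maps onto $\widehat B$, every vertex of $\CC(W)$ is therefore of the form $P_a$.

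Define $\Phi\colon\OY\to\CC(W)$ by $a\mapsto P_a$ on the classes which are not exceptional. For an exceptional class, choose a representative $a$ and a curve $a'$ in $D_a$ around its two points $p_i$, but not around $z$, and send the class to $P_{a'}$.

The map $\Phi$ sends an edge to an edge or a point. Indeed, if $a$ and $b$ are disjoint and not exceptional, then $D_a$ and $D_b$ are nested or disjoint, so that $P_a$ and $P_b$ are nested or commute. If $a$ is exceptional, a neighbor $b$ of $a$ is not. Either $b$ is disjoint from $a'$, or $P_b$ and $P_{a'}$ both lie in the abelian group $P_a$.

Conversely, by (b), two vertices whose images are equal or adjacent are at distance at most $7$. As $\Phi$ is onto, it is a quasi-isometry. It is equivariant away from the exceptional vertices. Theorem~\ref{thm:main} thus follows from Theorem~\ref{thm:2}.

We prove Theorem~\ref{thm:2} in the next section, by means of a general lemma on trees. A \emph{collapse} is a map of trees obtained by contracting a set of edges. It sends segments monotonically onto segments. Hence it commutes with medians, and with nearest point projections onto subtrees.

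A \emph{family of trees} over a connected graph $\CK$ consists of a tree $T_\alpha$ for each vertex $\alpha$ and, for each edge $e=\{\alpha,\beta\}$, a tree $T_e$ with collapses onto $T_\alpha$ and $T_\beta$. Its \emph{total graph} $E$ is the disjoint union of the $T_\alpha$, together with one \emph{horizontal} edge for each vertex $t$ of each $T_e$, which joins the two images of $t$. It is connected.

A \emph{subfamily} $L$ is a choice of nonempty subtrees $L_\alpha$ and $L_e$ such that $L_e$ maps onto $L_\alpha$ and $L_\beta$. We also write $L$ for its total graph, a subgraph of $E$. A \emph{section} is a subfamily whose trees are points. For two sections $s$ and $s'$, the segments between them form a subfamily, the \emph{ladder} $L(s,s')$.

\begin{lemma}\label{lem:ladder}
\textup{(i)} Every subfamily is isometrically embedded in $E$.

\textup{(ii)} Let $\CS$ be a set of sections such that each vertex of $E$ is within distance $1$ of one of them. If $L(s,s')$ is $\delta$-hyperbolic for all $s,s'\in\CS$, then $E$ is hyperbolic, with a constant depending only on $\delta$.
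\end{lemma}

\begin{proof}
(i) Project each $T_\alpha$ onto $L_\alpha$. An edge of $T_\alpha$ goes to an edge or a point. The horizontal edge of $t\in T_e$ goes to the horizontal edge of the projection of $t$ on $L_e$. This retraction of $E$ onto $L$ does not increase distances.

(ii) We use the criterion of \cite[Prop.~3.1]{Bow}. Suppose given a constant $h$ and, for all vertices $u,v$, a connected subgraph $\Lambda(u,v)$ containing them. Suppose that $\Lambda(u,v)$ has diameter at most $h$ when $d(u,v)\le1$, and always lies in the $h$-neighborhood of $\Lambda(u,w)\cup\Lambda(w,v)$. Then the graph is hyperbolic, with a constant depending only on $h$.

For each vertex $u$ choose $s_u\in\CS$ and $u'\in s_u$ with $d(u,u')\le 1$. Let $\Lambda(u,v)$ be a geodesic of $L(s_u,s_v)$ from $u'$ to $v'$, extended by the edges $uu'$ and $vv'$. The first condition holds by (i). For the second, let $s_1,s_2,s_3\in\CS$ and $u_i\in s_i$, and put $L_{ij}=L(s_i,s_j)$. We must show that geodesics from $u_i$ to $u_j$ in the $L_{ij}$ form a uniformly slim triangle.

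The medians of $s_1,s_2,s_3$ in the various trees form a section $m$. The graph $L_{ij}$ is the union of $L(s_i,m)$ and $L(m,s_j)$, and these have only the vertices of $m$ in common. So every path in $L_{ij}$ from $u_i$ to $u_j$ meets $m$.

Let $n_i$ be a vertex of $m$ closest to $u_i$. Since $m$ is isometrically embedded in the $\delta$-hyperbolic graph $L_{ij}$, there is a constant $C=C(\delta)$ such that
\[
d(u_i,n)\ge d(u_i,n_i)+d(n_i,n)-C\qquad\text{for all } n\in m .
\]
Taking $n$ on a geodesic of $L_{ij}$ from $u_i$ to $u_j$, we get
\[
d(u_i,u_j)\ge d(u_i,n_i)+d(n_i,n_j)+d(n_j,u_j)-2C .
\]
Choose geodesics $[u_i,n_i]$ in $L(s_i,m)$ and $[n_i,n_j]$ in $m$. The path $c_{ij}=[u_i,n_i][n_i,n_j][n_j,u_j]$ is then a $(1,2C)$-quasigeodesic of $L_{ij}$. Its Hausdorff distance to any geodesic of $L_{ij}$ with the same ends is bounded in terms of $\delta$. The three paths $c_{ij}$ form a $\delta$-slim triangle, because $m$ is $\delta$-hyperbolic. This proves the second condition.
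\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Give $O$ a complete hyperbolic metric with a cusp at $\infty$, so that $O=\BBH/\Gamma$. If $\widetilde\Sigma$ is the universal covering of $\Sigma$, then $\widetilde\Sigma/N$ is the complement in $\BBH$ of the cone points. Until Lemma~\ref{lem:three} we assume that $\ell\ge4$, so that the curve graph $\CK$ of $\Sigma$ is connected.

Let $\sigma$ be a vertex or an edge of $\CK$, that is, one curve or two disjoint curves. Its inverse image in $\widetilde\Sigma$, or in $\BBH$, is a union of disjoint lines, which cut the plane into \emph{regions}. Let $T^\circ_\sigma$ and $T_\sigma=T^\circ_\sigma/N$ be the two dual trees. Forgetting one of two curves is a collapse. We obtain two families of trees over $\CK$, with total graphs $E^\circ$ and $E=E^\circ/N$. The group $A$ acts on the first, and $\widehat B$ on the second.

Say that $a\in\CY$ \emph{survives} if $D_a$ does not contain all the $p_i$. This means that $a$ remains a curve of $\Sigma$ when $z$ is forgotten.

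\begin{lemma}\label{lem:up}
The graph $E^\circ$ is the subgraph of $\CY$ spanned by the surviving curves. It is hyperbolic.
\end{lemma}

\begin{proof}
The first assertion is in \cite{KLS}; we recall the dictionary. Fix a lift $\tilde z\in\widetilde\Sigma$ of $z$. A surviving curve $a$ gives a curve $\alpha$ of $\Sigma$, together with the region which contains $\tilde z$. This is the only vertex of $T^\circ_\alpha$ fixed by the group of loops at $z$ which avoid $a$. The map so defined is $F$-equivariant. It is bijective, since the curves over $\alpha$ with $z$ on a given side form one $F$-orbit, and pushing $z$ along a loop which avoids $a$ preserves $a$. Two curves over the same $\alpha$ are disjoint when they bound an annulus containing $z$, which gives the edges of $T^\circ_\alpha$. Two curves over distinct $\alpha$ and $\beta$ are disjoint when $\alpha$ and $\beta$ are, and the two curves come from one region of $\{\alpha,\beta\}$. This gives the horizontal edges.

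The second assertion is proved in \cite{GLP}. It also follows from a criterion of Vokes \cite[Cor.~1.5]{Vok}, which we shall need again. Let $\CG$ be a connected graph of curves on a surface, stable under the pure mapping class group, in which adjacent curves have bounded intersection number. A \emph{witness} is a connected essential subsurface off which no vertex of $\CG$ can be isotoped. If no annulus is a witness and no two witnesses are disjoint, then $\CG$ is hyperbolic.

In our case a curve which does not survive, or is not in $\CY$, cuts off a disc containing $z$ and one other puncture, which may be $\infty$. It is disjoint from some surviving curve, so no annulus is a witness. Two distinct curves of this kind intersect. As the boundary of a witness contains no surviving curve, a witness is either the whole surface or the complement of one such disc. No two of these are disjoint.
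\end{proof}

A vertex of $\CY$ which does not survive bounds a neighborhood of a ray from $z$ to $\infty$. These vertices correspond to the cusps of $\widetilde\Sigma$ over $\infty$. No two of them are adjacent, and each is adjacent to exactly those regions which contain its cusp. For a cusp $\xi$ of $\BBH$, the regions containing $\xi$ form a section $s_\xi$. Hence
\begin{equation}\label{eq:cone}
\OY\ \text{ is obtained from $E$ by adding, for each cusp $\xi$, a vertex joined to all of $s_\xi$.}
\end{equation}

The cone angles of $O$ are at most $\pi$. Each curve $\alpha$ is therefore isotopic in $\Sigma$ to a simple closed geodesic $\alpha^*$ of $O$, with one exception (see \cite{TWZ}). If $r=2$ and $\alpha$ surrounds exactly two cone points, then $\alpha^*$ is a geodesic segment joining them, and $\alpha$ is the boundary of a narrow neighborhood of $\alpha^*$. Each line of $\BBH$ over $\alpha^*$ then lies in a strip, and we call these regions \emph{thin}. In all cases, distinct disjoint curves have disjoint geodesics. We use these representatives from now on.

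Choose a countable dense set $\Omega\subset\BBH$ which avoids the lines over all the $\alpha^*$, and such that no segment $[x,y]$ with $x,y\in\Omega$ contains a cone point. This can be done one point at a time, since at each step only countably many lines have to be avoided. For $x\in\Omega$, the regions containing $x$, the strips being taken narrow enough, form a section $s_x$. Every vertex of $E$ which is not thin lies on some $s_x$, and a thin vertex is adjacent to one which is not.

\begin{lemma}\label{lem:lift}
For $x,y\in\Omega$, the ladder $L(s_x,s_y)$ is isomorphic to a ladder of $E^\circ$.
\end{lemma}

\begin{proof}
As $[x,y]$ avoids the cone points, it lifts to a path in $\widetilde\Sigma$, from $x^\circ$ to $y^\circ$ say. The regions containing $x^\circ$, and those containing $y^\circ$, form sections $s_{x^\circ}$ and $s_{y^\circ}$ of $E^\circ$.

Fix a vertex or an edge $\sigma$ of $\CK$. Two geodesics of $\BBH$ cross at most once. So $[x,y]$ crosses each line over $\sigma$ at most once, and this remains true for the two sides of a strip which is narrow enough. It follows that $[x,y]$ traces the segment of $T_\sigma$ from $s_x$ to $s_y$, without backtracking. The lifted path traces an edge path of $T^\circ_\sigma$ which projects onto this segment, edge for edge. It cannot backtrack either. It is thus the segment from $s_{x^\circ}$ to $s_{y^\circ}$, and the projection restricts to an isomorphism between the two segments. These isomorphisms commute with the collapses, so they identify $L(s_{x^\circ},s_{y^\circ})$ with $L(s_x,s_y)$.
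\end{proof}

By Lemma~\ref{lem:up} and Lemma~\ref{lem:ladder}(i), the ladders of $E^\circ$ are uniformly hyperbolic. By Lemma~\ref{lem:lift} and Lemma~\ref{lem:ladder}(ii), $E$ is hyperbolic. The $s_\xi$ are isometrically embedded in $E$, so that \eqref{eq:cone} and Lemma~\ref{lem:cone} give Theorem~\ref{thm:2}(a) for $\ell\ge4$.

\begin{lemma}\label{lem:three}
Theorem~\ref{thm:2}\textup{(a)} holds for $\ell=3$.
\end{lemma}

\begin{proof}
Here $r\ge3$, and no two curves of $\Sigma$ are disjoint. The dictionary above shows that $\OY$ consists of the trees $T_\alpha$ and of the cusps, each cusp being joined to one vertex of each tree. In particular $\OY$ is connected.

Enlarge $\CK$ by adding as vertices the essential simple arcs of $\Sigma$ from $\infty$ to $\infty$, with edges again for disjoint pairs. This graph is connected. As the cone angles are less than $\pi$, arcs as well as curves are represented by simple geodesics, and there are no thin regions. Define $E^\circ$ and $E$ as before, using the new $\CK$. We shall use that an equivariant map between connected graphs is Lipschitz if its source has finitely many orbits of edges.

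An arc separates two of the $p_i$ from the third. Pushing it off $\infty$ towards these two gives a curve. Carried out in $\Sigma\smallsetminus\{z\}$, this assigns to each vertex of $E^\circ$ over an arc an adjacent vertex over a curve. Extending by the identity, we get an $A$-equivariant retraction $\kappa$ of the vertices of $E^\circ$ onto the surviving curves.

Let $\CG$ be the graph of surviving curves in which two curves are joined if they meet at most $R$ times. As $A$ is finitely generated, $\CG$ is connected for large $R$. Both $\CG$ and $E^\circ$ have finitely many $A$-orbits of edges, so the inclusion and $\kappa$ are inverse quasi-isometries. The witnesses of $\CG$ are as in Lemma~\ref{lem:up}. Hence $\CG$ and $E^\circ$ are hyperbolic. Lemma~\ref{lem:lift} holds with the same proof, and $E$ is hyperbolic.

For a cusp $\xi$, the regions which meet every horoball at $\xi$ form a subfamily of $E$. Coning off these subfamilies gives a hyperbolic graph $E'$, by Lemma~\ref{lem:cone}. It contains $\OY$ and has finitely many $\widehat B$-orbits of edges. The map $\kappa$ induces an equivariant retraction of $E'$ onto $\OY$ which moves each vertex by at most $1$. So $\OY$ is quasi-isometric to $E'$.
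\end{proof}

The rest of the proof involves curves only, and is valid for all $\ell\ge3$.

\begin{lemma}\label{lem:fix}
Let $b$ be a surviving curve over $\beta$, with image $v\in T_\beta$. Let $\alpha$ be equal to $\beta$ or disjoint from it, and let $w\in T_\alpha$ be a vertex fixed by $t_b^r$. Then $d(v,w)\le3$ in $\OY$. If $\alpha=\beta$, the distance from $v$ to $w$ in $T_\beta$ is at most $2$.
\end{lemma}

\begin{proof}
The element $h=t_b^r$ acts on $\BBH$ as the lift of $t_\beta^r$ which is the identity on the region $v$, away from narrow collars of its boundary. Put $\sigma=\{\alpha,\beta\}$. The inverse images of $v$ and $w$ in $T_\sigma$ are $h$-stable subtrees, and $h$ fixes the first pointwise. So $h$ fixes pointwise the shortest path from the first to the second. It is enough to show that this path has at most two edges.

Its first edge, if there is one, is a line $\lambda$ over $\beta$. On the next region, $h$ acts as $\gamma^{\pm r}$, where $\gamma\in\Gamma$ generates the group of translations along $\lambda$. A second edge would be another boundary line of this region, stable under $\gamma^r$, and so with the same ends as $\lambda$. This happens only if the region is thin. In that case $h$ acts on the region beyond it as $\gamma^{\pm2r}$, because a Dehn twist turns to the same side whichever way its annulus is crossed. That region is not thin, so there is no third edge.
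\end{proof}

We now prove Theorem~\ref{thm:2}(b). Let $u$ and $v$ be the images of $a$ and $b$ in $\OY$, and suppose that $g=t_a^r$ and $h=t_b^r$ commute in $\widehat B$.

Assume first that $a$ and $b$ survive, and lie over $\alpha$ and $\beta$. By \eqref{eq:seq}, $t_\alpha^r$ and $t_\beta^r$ commute in $\Br_\ell$. Hence $\alpha$ and $\beta$ are equal or disjoint \cite[\S3.3]{FM}, and $h$ acts on $T_\alpha$. By Lemma~\ref{lem:fix}, the subtree of $T_\alpha$ fixed by $g$ lies in the ball of radius $2$ around $u$. This subtree is stable under $h$. Moreover $h$ inverts no edge, since only one side of $\alpha$ contains $\infty$. So $h$ fixes a vertex $w$ of the subtree. We have $d(u,w)\le2$ and, again by Lemma~\ref{lem:fix}, $d(v,w)\le3$.

Assume next that $v$ is a cusp $\xi$. Up to the twist about the boundary of the disc, which is central and acts trivially on $\OY$, the element $t_b$ generates the stabilizer of $\xi$ in $\Gamma$. So $\xi$ is the only cusp fixed by $h$, and $g$ must fix it. If $u$ is a cusp as well, then $u=v$. Otherwise $g$ fixes the vertex of $s_\xi$ in $T_\alpha$, and Lemma~\ref{lem:fix} gives $d(u,v)\le3$. This proves (b).

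For (c) we look at the fiber of $f$ modulo $W$. It is the smooth affine curve
\[
S=\BBH/(\Gamma\cap B),\qquad w^r=(x-p_1)\cdots(x-p_\ell),
\]
and its genus is positive. Fix a point $z_0\in S$ over $z$. Each element of $A$ lifts to a mapping class of $S$ fixing $z_0$. This class is determined by its action on $\pi_1(S,z_0)=\Gamma\cap B$, which is by conjugation. Hence $N$ acts trivially, and $\widehat B$ acts on the curve graph of $S\smallsetminus\{z_0\}$.

The inverse image of $a\in\CY$ in $S\smallsetminus\{z_0\}$ has a component which is neither trivial nor peripheral. If $a$ survives, any component will do. If it does not, one component surrounds $z_0$ and a puncture of $S$. Disjoint curves have disjoint inverse images. We get a coarsely defined Lipschitz map from $\OY$ to the curve graph of $S\smallsetminus\{z_0\}$, and it is $\widehat B$-equivariant.

Let $\varphi$ be a pseudo-Anosov mapping class of $\Sigma$ which fixes $p_1$. Represent it by a homeomorphism which is the identity on a small disc containing $p_1$ and $z$. This defines $g\in A$. The inverse image of the disc in $S$ is a disc containing $z_0$ and the ramification point $q$ over $p_1$. So $g$ acts on $S\smallsetminus\{z_0\}$ as a lift of $\varphi$ acts on $S\smallsetminus\{q\}$. This lift is pseudo-Anosov: the invariant foliations of $\varphi$ lift, and have at least $r\ge2$ prongs at the other ramification points. It is therefore loxodromic on the curve graph \cite{MM}. Hence $g$ is loxodromic on $\OY$, and so is $g^r\in B$. This completes the proof of Theorem~\ref{thm:2}.

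\section{Complements}

\subsection{}\label{sec:other}
For $W=G(de,e,\ell)$ with $d\ge2$ and $\ell\ge3$, the coordinate hyperplanes are mirrors, and no quotient is needed. The group $B$ is the subgroup of $A$ where the total winding number is divisible by $e$. Every curve $a$ of $\Sigma\smallsetminus\{z\}$ now gives a proper irreducible parabolic subgroup $P_a$, and all of them arise in this way. A nontrivial power of $t_a$ is central in $P_a$. Nontrivial powers of two twists commute only if the curves are disjoint, and are equal only if the curves are equal. So $\CC(W)$ is the curve graph of $\Sigma\smallsetminus\{z\}$, which is hyperbolic by \cite{MM}. In type $B_\ell$ this is the result of \cite{CC}.

\subsection{}
For a fixed $\ell\ge4$, the hyperbolicity constant in Theorem~\ref{thm:main} can be taken independent of $r$. Indeed, $E^\circ$ does not depend on $r$, the constants in Lemmas~\ref{lem:cone} and~\ref{lem:ladder} depend only on that of $E^\circ$, and the quasi-isometry constants of $\Phi$ are absolute.

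\subsection{}
Calvez and Wiest \cite{CW} consider the Cayley graph of an Artin group of spherical type with respect to the union of the normalizers of its proper irreducible standard parabolic subgroups. They show that in rank at least $3$ it is quasi-isometric to $\CC(W)$. By Theorem~\ref{thm:main}, this Cayley graph is hyperbolic in type $D_\ell$.

\begin{thebibliography}{CGGW}

\bibitem[All]{All} D.~Allcock, \emph{Braid pictures for Artin groups}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[ADR]{ADR} N.~Amend, P.~Deligne and G.~R\"ohrle, \emph{On the $K(\pi,1)$-problem for restrictions of complex reflection arrangements}, Compos. Math. \textbf{156} (2020).

\bibitem[Bow]{Bow} B.~Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem[Bri]{Bri} E.~Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, Exp.~401, Lecture Notes in Math. \textbf{317} (1973).

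\bibitem[BMR]{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. reine angew. Math. \textbf{500} (1998).

\bibitem[CC]{CC} M.~Calvez and B.~Cisneros de la Cruz, \emph{Curve graphs for Artin--Tits groups of type $B$, $\widetilde A$ and $\widetilde C$ are hyperbolic}, Trans. London Math. Soc. \textbf{8} (2021).

\bibitem[CW]{CW} M.~Calvez and B.~Wiest, \emph{Hyperbolic structures for Artin--Tits groups of spherical type}, Contemp. Math. \textbf{766} (2021).

\bibitem[CP]{CP} J.~Crisp and L.~Paris, \emph{Artin groups of type $B$ and $D$}, Adv. Geom. \textbf{5} (2005).

\bibitem[CGGW]{CGGW} M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses and B.~Wiest, \emph{On parabolic subgroups of Artin--Tits groups of spherical type}, Adv. Math. \textbf{352} (2019).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

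\bibitem[GM]{GM} J.~Gonz\'alez-Meneses and I.~Marin, \emph{Parabolic subgroups of complex braid groups}, arXiv:2208.11938.

\bibitem[GLP]{GLP} F.~G\"ultepe, C.~Leininger and W.~Pho-on, \emph{A universal Cannon--Thurston map and the surviving curve complex}, Trans. Amer. Math. Soc. Ser.~B \textbf{9} (2022).

\bibitem[KR]{KR} I.~Kapovich and K.~Rafi, \emph{On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem[KLS]{KLS} A.~Kent, C.~Leininger and S.~Schleimer, \emph{Trees and mapping class groups}, J. reine angew. Math. \textbf{637} (2009).

\bibitem[LMS]{LMS} C.~Leininger, M.~Mj and S.~Schleimer, \emph{The universal Cannon--Thurston map and the boundary of the curve complex}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[MM]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

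\bibitem[Mit]{Mit} M.~Mitra, \emph{Cannon--Thurston maps for trees of hyperbolic metric spaces}, J. Differential Geom. \textbf{48} (1998).

\bibitem[MS]{MS} M.~Mj and P.~Sardar, \emph{A combination theorem for metric bundles}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem[Nak]{Nak} T.~Nakamura, \emph{A note on the $K(\pi,1)$ property of the orbit space of the unitary reflection group $G(m,l,n)$}, Sci. Papers College Arts Sci. Univ. Tokyo \textbf{33} (1983).

\bibitem[TWZ]{TWZ} S.~P.~Tan, Y.~L.~Wong and Y.~Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. \textbf{72} (2006).

\bibitem[Vok]{Vok} K.~Vokes, \emph{Hierarchical hyperbolicity of graphs of multicurves}, Algebr. Geom. Topol. \textbf{22} (2022).

\end{thebibliography}

\end{document}
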